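\documentclass[prb,aps,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tW}{\tilde{W}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Unconstrained optimization of continuous matrix product states\\ for quantum mixtures with a cubic-cost metric preconditioner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-component continuous matrix product state (cMPS) has finite kinetic energy only if its matrices commute or anticommute.
These constraints raise the cost of directly inverting the tangent-space metric from $O(\chi^3)$ to $O(\chi^6)$, where $\chi$ is the bond dimension.
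In this work, we remove the constraints by mapping arbitrary $\chi\times\chi$ matrices to an exactly regular cMPS on an enlarged auxiliary space.
The resulting ansatz is strictly variational and applies to any mixture of bosons and fermions.
It reproduces every injective regular cMPS of bond dimension $\chi$, exactly if at most one species is bosonic, and with an exponentially small error otherwise.
We prove that its metric is within a constant factor of an explicitly invertible one, whatever the entanglement spectrum and the correlation length.
For a fixed number of species, the metric can therefore be inverted in $O(\chi^3)$ operations up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms confined to one dimension realize strongly correlated gases in continuous space~\cite{cazalilla}, and mixtures add relative densities, masses and statistics as tunable parameters~\cite{baroni}.
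Continuous matrix product states (cMPS) describe such gases variationally and without a lattice~\cite{verstraete}.
A uniform cMPS for $N$ species is specified by $\chi\times\chi$ matrices $Q,R_1,\dots,R_N$.
For one bosonic species these matrices are arbitrary, and the metric of the variational manifold can be inverted in $O(\chi^3)$ operations.
Efficient optimization relies on this inverse, which serves as a preconditioner~\cite{ganahl,hauru}.

For mixtures, the kinetic energy is finite only if the $R_j$ obey the same exchange relations as the fields~\cite{calculus}.
Early simulations solved these regularity conditions with special forms of the matrices, chosen separately for Bose-Bose~\cite{quijandria}, Fermi-Fermi~\cite{chung} and Bose-Fermi~\cite{peacock} mixtures.
Tang, Tuybens and Haegeman~\cite{tang} developed a metric-preconditioned optimization over all simultaneously diagonalizable $R_j$, and reached $\chi=64$ for two bosonic species.
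In their scheme a direct inversion of the metric costs $O(\chi^6)$, and they report slow convergence of iterative solvers.
Tiwana and Tilloy~\cite{tiwana,tilloy}, working with relativistic cMPS, project the gradient onto the constraint by a Krylov method.
That step has cubic cost under the assumption that a small Krylov space suffices.
One can also replace the constraint by a penalty, but the energy is then no longer an upper bound and the penalty must be sent to infinity~\cite{tang}.
Other recent approaches leave the cMPS framework and expand the wave function in basis functions~\cite{shankar,yang}.

In this work, we construct a parametrization that has no constraints, is strictly variational, and has a metric that is provably cheap to invert.
Arbitrary matrices $(Q,R)$ are mapped to a regular cMPS, which we call their \emph{lift}, by adding auxiliary levels that decay at a finite rate $\Lambda$.
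We establish three properties.
First, the metric of the lifted states agrees with the familiar unconstrained expression up to a factor $1\pm\delta$, with $\delta$ explicit (Theorem~\ref{thm:metric}).
Second, $\delta\le1/2$ can be ensured at every injective point by a value of $\Lambda$ that depends neither on the Schmidt values nor on the correlation length (Theorem~\ref{thm:apriori}).
Third, the lifted family reproduces the regular cMPS, including those of Ref.~\cite{tang}, without any extrapolation in $\Lambda$ (Theorem~\ref{thm:regular}).
Together these reduce the cost of the metric inversion from $O(\chi^6)$ to $O(\chi^3)$ up to logarithms.
They also supply the generic parametrization for Bose-Fermi and Fermi-Fermi mixtures that was left open in Ref.~\cite{tang}.
All results are analytical, and no simulations are reported.

The construction draws on known ideas.
Embedding given matrices as blocks of larger commuting ones is called a commuting extension~\cite{strassen,degani,koiran}.
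The extension needed here must in addition give back the original state when the matrices already commute.
Our treatment of the decaying levels is a Feshbach elimination~\cite{feshbach}.
For a single fermionic species, the lift makes the wave function vanish at contact through a function of the interparticle gap, which is also how Ref.~\cite{yang} avoids constraints in that case.

Section~\ref{sec:review} fixes the notation.
The optimization scheme and the three theorems are presented in Sec.~\ref{sec:scheme}, followed by analytical benchmarks in Sec.~\ref{sec:bench} and a summary in Sec.~\ref{sec:summary}.
Appendix~\ref{app:blocks} collects elementary estimates, and Appendices~\ref{app:metric}--\ref{app:regular} contain the proofs.

\section{Multi-component cMPS: a brief review}\label{sec:review}

We consider $N$ species and set $\eta_{jk}=-1$ if $j$ and $k$ are both fermionic, and $\eta_{jk}=1$ otherwise.
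For definiteness, the Hamiltonian is
\begin{equation}
H=\int\dd x\Big[\sum_j\Big(\frac{\partial_x\psi_j^\dagger\partial_x\psi_j}{2m_j}-\mu_j\psi_j^\dagger\psi_j\Big)+\sum_{j,k}\frac{c_{jk}}{2}\psi_j^\dagger\psi_k^\dagger\psi_k\psi_j\Big],
\end{equation}
although Theorems~\ref{thm:metric} and~\ref{thm:apriori} do not depend on it.
A uniform cMPS is the state
\begin{equation}
|\Psi(Q,R)\rangle=\tr_{\rm aux}\,\mathcal{P}\exp\Big[\int\dd x\Big(Q\otimes\id+\sum_jR_j\otimes\psi_j^\dagger(x)\Big)\Big]|\Omega\rangle .
\end{equation}
We exclude the vacuum, for which all $R_j$ vanish.
The transfer map and its adjoint are
\begin{equation}
\cT(Y)=Q^\dagger Y+YQ+\sum_jR_j^\dagger YR_j,\qquad
\cT^*(Y)=QY+YQ^\dagger+\sum_jR_jYR_j^\dagger .
\end{equation}
By the Perron-Frobenius theorem for positive maps~\cite{evans}, the largest real part $\lambda$ of the spectrum is an eigenvalue, with eigenvectors $l\ge0$ of $\cT$ and $r\ge0$ of $\cT^*$.
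We call the cMPS \emph{nondegenerate} if $\lambda$ is algebraically simple and all other eigenvalues have smaller real part, and then normalize $\tr[lr]=1$.
It is \emph{injective} if also $l,r>0$.
Injectivity holds generically, and is equivalent to $Q$ and the $R_j$ having no nontrivial common invariant subspace.

The normalized state is unchanged by a simultaneous similarity transformation of all matrices and by adding a scalar to $Q$.
We refer to both as gauge transformations.
An injective cMPS can be brought to left-canonical form, in which $\lambda=0$ and $l=\id$, so that $Q+Q^\dagger+\sum_jR_j^\dagger R_j=0$.

The cMPS is \emph{regular} if
\begin{equation}
R_jR_k=\eta_{jk}R_kR_j\qquad\text{for all }j,k.\label{eq:reg}
\end{equation}
A regular nondegenerate cMPS has the finite energy density~\cite{calculus}
\begin{equation}
\cE(Q,R)=\tr[\cH(l)\,r],\qquad \cH(Y)=\sum_t g_t\,O_t^\dagger YO_t,\label{eq:energy}
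\end{equation}
where $(g_t,O_t)$ runs over $(1/2m_j,[Q,R_j])$, $(-\mu_j,R_j)$ and $(c_{jk}/2,R_jR_k)$.
Being an expectation value of $H$, it bounds the ground-state energy density from above.

Now let the matrices depend holomorphically on a parameter $\alpha$, with derivatives $V=\partial_\alpha Q$ and $W_j=\partial_\alpha R_j$.
The overlap of the states at $\alpha'$ and $\alpha$ on a length $L$ grows as $\exp[L\lambda(\bar\alpha',\alpha)]$.
Here $\lambda(\bar\alpha',\alpha)$ is the leading eigenvalue of $\cT$ with the daggered matrices evaluated at $\alpha'$.
The Hilbert-space metric per unit length is therefore
\begin{equation}
\cN=\partial_{\bar\alpha'}\partial_\alpha\lambda\big|_{\alpha'=\alpha=0}.\label{eq:metricdef}
\end{equation}
In left-canonical form, and with the gauge choice $V=-\sum_jR_j^\dagger W_j$, it equals $\sum_j\tr[W_j^\dagger W_jr]$~\cite{calculus}.
If the $W_j$ are free, inverting this form amounts to multiplying by $r^{-1}$.
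Equation~\eqref{eq:reg}, however, confines the $W_j$ to a subspace that this multiplication does not preserve.
One is left with a dense linear system in $O(\chi^2)$ unknowns, which is the origin of the $O(\chi^6)$ cost in Ref.~\cite{tang}.

\section{Unconstrained optimization scheme for the multi-component cMPS ansatz}\label{sec:scheme}

Fix a rate $\Lambda>0$ and an integer $p\ge1$.
If there are bosons, we label one bosonic species $j=1$ and set $p_1=0$.
We set $p_j=p$ for all other bosons and $p_j=1$ for fermions.
An ancilla has orthonormal basis states $|a\rangle$, where $a=(a_1,\dots,a_N)$ and $0\le a_j\le p_j$.
Its dimension $d=\prod_j(p_j+1)$ is $p+1$, $2$ and $4$ for Bose-Bose, Bose-Fermi and Fermi-Fermi mixtures, respectively.
We write $|a|=\sum_ja_j$, denote the unit multi-indices by $e_j$, and define
\begin{equation}
R^a=R_1^{a_1}\cdots R_N^{a_N},\qquad \sigma_j(a)=\prod_{k>j}\eta_{jk}^{a_k},\qquad \langle a|B_j=\sigma_j(a)\langle a+e_j| .
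\end{equation}
Both $R^a$ and $\langle a|$ are set to zero when $a$ is out of range.

For \emph{arbitrary} matrices $(Q,R)$, the lift is the cMPS on $\mathbb{C}^\chi\otimes\mathbb{C}^d$ with
\begin{equation}
\tQ=Q\otimes\id-\Lambda(\id-P),\qquad \tR_j=(\id-\Gamma)\,S_j\,(\id+\Gamma),\label{eq:lift}
\end{equation}
where
\begin{equation}
P=\id\otimes|0\rangle\langle0|,\qquad
\Gamma=\sum_{a\ne0}w^{-|a|}R^a\otimes|a\rangle\langle0|,\qquad
S_j=\begin{cases}w\,\id\otimes B_j,&p_j\ge1,\\ R_1\otimes\id,&p_j=0.\end{cases}
\end{equation}
The number $w>0$ is a gauge choice, since it is changed by a similarity transformation $|a\rangle\to t^{|a|}|a\rangle$.
Quantities of the lift carry a tilde.
We write $Y_{ab}$ for the $\chi\times\chi$ blocks of a matrix $Y$, and $Y_{\rm f}$ for $Y$ with its $00$ block set to zero.

The lift is always regular.
For $j<k$ we have $\sigma_k(a+e_j)=\sigma_k(a)$ and $\sigma_j(a+e_k)=\eta_{jk}\sigma_j(a)$, so $B_jB_k=\eta_{jk}B_kB_j$.
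For fermions $B_j^2=0$, and $R_1\otimes\id$ commutes with every $\id\otimes B_k$.
Hence the $S_j$ satisfy Eq.~\eqref{eq:reg}.
Since $\Gamma^2=0$, the $\tR_j$ are simultaneously similar to the $S_j$ and satisfy it too.
Consequently, $\cE(\tQ,\tR)$ is a variational upper bound for every nondegenerate lift, at every $\Lambda$ and $p$.
Note also that a gauge transformation of $(Q,R)$ induces a gauge transformation of the lift.

Multiplying out Eq.~\eqref{eq:lift} gives, for $p_j\ge1$,
\begin{equation}
\begin{aligned}
\tR_j&=R_j\otimes|0\rangle\langle0|+w\,\id\otimes B_j+\sum_{a\ne0}\Big(F_{j,a}\otimes|a\rangle\langle0|-w^{1-|a|}R^a\otimes|a\rangle\langle e_j|\Big),\\
F_{j,a}&=w^{-|a|}\big(\sigma_j(a)R^{a+e_j}-R^aR_j\big),
\end{aligned}\label{eq:blocks}
\end{equation}
and, for the boson with $p_1=0$,
\begin{equation}
\tR_1=R_1\otimes\id+\sum_{a\ne0}F_{1,a}\otimes|a\rangle\langle0|,\qquad F_{1,a}=w^{-|a|}[R_1,R^a].\label{eq:blocks1}
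\end{equation}
The original matrices sit in the $00$ blocks.
The decaying levels $a\neq0$ are reached only through the $F_{j,a}$, which measure the violation of Eq.~\eqref{eq:reg} and the truncation at $a_j=p$.
Each $\tR_j$ has $O(d)$ nonzero blocks, so applying $\tilde\cT$ costs $O(Nd^2\chi^3)$ operations.

\subsection{Tangent vectors}

Suppose that the lift is nondegenerate and that $\tilde l_{00},\tilde r_{00}>0$.
By a gauge transformation of $(Q,R)$ we can reach the \emph{standard form}
\begin{equation}
\tilde\lambda=0,\qquad \tilde l_{00}=\id,\qquad \tr[\tilde l\tilde r]=1,\qquad \rho:=\tilde r_{00}.\label{eq:standard}
\end{equation}
A variation $(V,W)$ of $(Q,R)$ induces the variation $(V\otimes\id,\tW)$ of the lift, where $\tW_j$ is the derivative of Eq.~\eqref{eq:blocks} or~\eqref{eq:blocks1} at fixed $w$.
We leave the $W_j$ free and fix the gauge by requiring
\begin{equation}
\tilde l\,(V\otimes\id)+\sum_j\tR_j^\dagger\,\tilde l\,\tW_j+\tilde\cT(y)=0\qquad\text{for some $y$ with }y_{00}=0.\label{eq:gauge}
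\end{equation}
For $d=1$ this is the usual condition $V=-\sum_jR_j^\dagger W_j$.
Because $y_{00}=0$, solving it does not require inverting the transfer map on its slow modes.

Let $\cJ(Y)=\sum_j\tR_j^\dagger Y\tR_j$.
For $(a,b)\ne(0,0)$, let $n_{ab}\in\{1,2\}$ count the nonzero indices among $a$ and $b$, and define
\begin{equation}
\cG(Z)_{ab}=\int_0^\infty\dd x\;\ee^{-n_{ab}\Lambda x}\,\ee^{xQ^\dagger}Z_{ab}\,\ee^{xQ},\qquad \cG(Z)_{00}=0.\label{eq:G}
\end{equation}
Then $Y=\cG(Z)$ solves $\tQ^\dagger Y+Y\tQ=-Z_{\rm f}$.
Each block is a Sylvester equation, which costs $O(\chi^3)$ in a Schur basis of $Q$.
Equation~\eqref{eq:gauge} is the fixed-point equation of the iteration
\begin{equation}
Z=\sum_j\tR_j^\dagger\,\tilde l\,\tW_j+\cJ(y)+\tilde l_{\rm f}\,(V\otimes\id),\qquad V\leftarrow-Z_{00},\qquad y\leftarrow\cG(Z).\label{eq:iter}
\end{equation}

The partial derivatives of Eq.~\eqref{eq:energy} with respect to $(\tQ,\tR)$ are computed as for any uniform cMPS.
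Applying the adjoint of the linear map $W\mapsto(V\otimes\id,\tW)$ to them gives the gradient $G$, defined by $\dd\cE=2\,\mathrm{Re}\sum_j\tr[G_j^\dagger W_j]$.
The adjoint of the iteration~\eqref{eq:iter} has the same cost and convergence rate as the iteration itself.

\subsection{Retraction and vector transport}

As the parameters are unconstrained, the straight line $(Q+\alpha V,R_j+\alpha W_j)$ is a valid retraction, and every point on it lifts to a regular cMPS.
After a step, the standard form is restored by subtracting $\tilde\lambda/2$ from $Q$ and conjugating all matrices with $\tilde l_{00}^{1/2}$.
Stored tangent vectors can be transported by the same conjugation.
No $R_j$ is ever diagonalized, so coinciding eigenvalues and Jordan blocks need no special treatment.

\subsection{Preconditioner}

For a tangent vector that satisfies Eq.~\eqref{eq:gauge}, the exact metric~\eqref{eq:metricdef} of the lifted state is (Appendix~\ref{app:metric})
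\begin{equation}
\cN(W)=\sum_j\tr\big[\tW_j^\dagger\,\tilde l\,\tW_j\,\tilde r\big]+2\,\mathrm{Re}\,\tr\Big[\Big((V^\dagger\otimes\id)\,y+\sum_j\tW_j^\dagger\,y\,\tR_j\Big)\tilde r\Big].\label{eq:metric}
\end{equation}
We compare it with the explicitly invertible form
\begin{equation}
\cN_0(W)=\sum_j\tr[W_j^\dagger W_j\rho].
\end{equation}
With $\|\cdot\|$ the operator norm, the comparison is controlled by
\begin{equation}
s=\max_j\max\big\{\|R_j\|,\ \|\rho^{-1/2}R_j\rho^{1/2}\|\big\},\qquad \delta=\frac{64N^2s^2}{\Lambda}.\label{eq:delta}
\end{equation}

\begin{theorem}\label{thm:metric}
Let $(Q,R)$ be in standard form, regular or not, and let $\delta<1$.
For every $W$, the iteration~\eqref{eq:iter} converges to the unique solution of Eq.~\eqref{eq:gauge}, with contraction factor at most $1/4$, and
\begin{equation}
(1-\delta)\,\cN_0(W)\le\cN(W)\le(1+\delta)\,\cN_0(W).\label{eq:equiv}
\end{equation}
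Every variation of $(Q,R)$ is the sum of such a tangent vector and an infinitesimal gauge transformation.
\end{theorem}

The bound is relative, so it also holds in directions where $\rho$ is extremely small.
For $\delta\le1/2$, the preconditioner $G_j\mapsto G_j\rho^{-1}$ leaves a condition number of at most $3$.

To invert the exact metric, regard $\cN$ as the Hermitian operator that represents the form~\eqref{eq:metric} in the Frobenius inner product.
By Eq.~\eqref{eq:equiv}, the iteration
\begin{equation}
X_j\leftarrow X_j+(G-\cN X)_j\,\rho^{-1}
\end{equation}
reduces the distance to $\cN^{-1}G$ by a factor $\delta$ per step, in the norm $\cN_0^{1/2}$.
One application of $\cN$ requires the map $W\mapsto(\tW,V,y)$ and its adjoint.
Stopping Eq.~\eqref{eq:iter} after $k$ steps changes the form~\eqref{eq:metric} by $O(4^{-k})\,\cN_0$ (Appendix~\ref{app:metric}).
For $\delta\le1/2$, both loops thus need $O(\log\epsilon^{-1})$ steps to reach relative accuracy $\epsilon$.
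Given $G$ and the environments, the total cost of computing $\cN^{-1}G$ is
\begin{equation}
O\big(Nd^2\chi^3\log^2\epsilon^{-1}\big)\label{eq:cost}
\end{equation}
arithmetic operations, with a universal constant.
As usual, we count a dense factorization of a $\chi\times\chi$ matrix as $O(\chi^3)$.

The quantity $\delta$ can be monitored during the optimization at cost $O(N\chi^3)$.
Although its definition contains $\rho^{-1/2}$, small eigenvalues of $\rho$ cannot make it large.

\begin{theorem}\label{thm:apriori}
Let $(Q,R)$ be injective, regular or not, and let $s_0=\max_j\|R_j\|$ in its own left-canonical form.
If $\Lambda>96N^3\chi s_0^2$, then for every $p$ the lift is nondegenerate, $\tilde l_{00},\tilde r_{00}>0$, and
\begin{equation}
\delta\le96N^3\chi s_0^2/\Lambda .
\end{equation}
\end{theorem}

One may therefore start with a moderate $\Lambda$ and double it whenever $\delta$ exceeds $1/2$.
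At any injective point, this stops at the latest when $\Lambda\ge192N^3\chi s_0^2$.
A change of $\Lambda$ changes the trial state, but its energy remains an upper bound, and the cost~\eqref{eq:cost} does not depend on $\Lambda$.

\subsection{Regular cMPS as initial states}

It remains to show that no variational power is lost.
Let $(Q,R)$ be regular, injective and left-canonical, with right environment $r$, whose smallest eigenvalue is $r_{\min}$.
Let $s_0=\max_j\|R_j\|$, and let $s_*$ be the value of $s$ in Eq.~\eqref{eq:delta} with $r$ in place of $\rho$.
Thus $s_*$ is the largest norm of an $R_j$ in the left- and right-canonical forms.
With $\Pi(Y)=\tr[Yr]\,\id$, we define a relaxation length and an energy scale,
\begin{equation}
\tau=\max\Big\{\frac2\Lambda,\int_0^\infty\!\dd x\,\big\|\ee^{x\cT}-\Pi\big\|\Big\},\qquad
h=\Lambda\sum_j\Big[\frac{(2\|Q\|+\Lambda)^2}{2m_j}+|\mu_j|\Big]+\frac{\Lambda^2}{2}\sum_{j,k}|c_{jk}| ,
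\end{equation}
where the norm of a map is the one induced by the operator norm.

\begin{theorem}\label{thm:regular}
Let $(Q,R)$ be as above, let $\Lambda\ge64Ns_0^2$, and put $\theta=4s_0\sqrt{N/\Lambda}\le1/2$.

(i) If at most one species is bosonic, the lift is nondegenerate, it describes the same state as $(Q,R)$, and $s=s_*$.

(ii) In general, if $\kappa:=\Lambda\tau\,\theta^{p+1}\le1/5$, the lift is nondegenerate and
\begin{equation}
\big|\cE(\tQ,\tR)-\cE(Q,R)\big|\le22\,h\,\kappa .
\end{equation}
If moreover $\kappa\le r_{\min}/41$, the lift has a standard form, in which $s^2\le3s_*^2$.
\end{theorem}

To compare with Ref.~\cite{tang}, take any injective state of bond dimension $\chi$ in that ansatz and a tolerance $\epsilon$ for the energy density.
Choose
\begin{equation}
\Lambda=384N^2s_*^2,\qquad p=O\Big(\log\Big[\Lambda\tau\max\Big\{\frac h\epsilon,\frac1{r_{\min}}\Big\}\Big]\Big).\label{eq:choice}
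\end{equation}
The same matrices then define a lifted state whose energy differs by at most $\epsilon$ and which has $\delta\le1/2$.
For two bosonic species, $\theta<1/6$, and the metric is inverted in $O(p^2\chi^3\log^2\epsilon^{-1})$ operations instead of $O(\chi^6)$.
The rate $\Lambda$ does not depend on $\epsilon$.
The relaxation length and the smallest Schmidt value enter only through the logarithm in $p$.

From this starting point the optimization has $N\chi^2$ physically distinct complex directions, by Theorem~\ref{thm:metric}, compared with $\chi^2+(N-1)\chi$ in Ref.~\cite{tang}.
Moreover, Theorem~\ref{thm:regular} does not assume diagonalizability.
It covers the nilpotent matrices of fermions, as well as commuting tuples that are not even limits of diagonalizable ones, which exist for $N\ge4$ and $\chi\ge4$~\cite{guralnick}.

\section{Analytical benchmarks}\label{sec:bench}

\subsection{Two-component mixtures}

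For a boson $j=1$ and a fermion $j=2$, the lift with $w=1$ and $C=[R_1,R_2]$ reads
\begin{equation}
\tQ=\begin{pmatrix}Q&0\\0&Q-\Lambda\end{pmatrix},\qquad
\tR_1=\begin{pmatrix}R_1&0\\C&R_1\end{pmatrix},\qquad
\tR_2=\begin{pmatrix}R_2&\id\\-R_2^2&-R_2\end{pmatrix}.\label{eq:BF}
\end{equation}
Direct multiplication confirms $\tR_2^2=0$ and $[\tR_1,\tR_2]=0$ for all $R_1,R_2$.
For regular input the lower-left blocks vanish, in agreement with Theorem~\ref{thm:regular}(i).

For two bosons, the relation to the penalty method becomes visible if we let $\Lambda\to\infty$ at fixed injective left-canonical $(Q,R)$, with $p\ge2$ and $w=1$.
Then $\tilde l_{00}\to\id$, $\tilde r_{00}\to r$, and all other blocks are $O(1/\Lambda)$ (Appendix~\ref{app:apriori}).
Among the blocks with $a,b\ne0$, the fixed-point equations give $\tilde l_{ab}\simeq\delta_{a,e_2}\delta_{b,e_2}\id/2\Lambda$ and $\tilde r_{e_2e_2}\simeq CrC^\dagger/2\Lambda$.
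Inserting these and $[\tQ,\tR_j]=[Q\otimes\id,\tR_j]+\Lambda[P,\tR_j]$ in Eq.~\eqref{eq:energy} yields
\begin{equation}
\cE(\tQ,\tR)=\frac\Lambda4\Big(\frac1{m_1}+\frac1{m_2}\Big)\tr[C^\dagger Cr]+o(\Lambda).\label{eq:penalty}
\end{equation}
The leading term has the form of the penalty in Ref.~\cite{tang}.
The remaining terms complete it to the exact energy of a regular state, which is why $\Lambda$ can stay finite.
In each canonical form $\|R_j\|^2\le2\|Q\|$, so the rate in Eq.~\eqref{eq:choice} is at most a fixed multiple of a scale that is already present in $Q$.

\subsection{An exactly solvable metric}

Take one fermionic species with $\chi=1$, $Q=q$ and $R=z$.
The lift consists of $\tQ$ and $\tR_2$ in Eq.~\eqref{eq:BF}.
As $\tR_2$ has rank one, the wave function is a product of factors $z\,\ee^{qg}(1-\ee^{-\Lambda g})$ over the gaps $g$ between neighboring particles.
The mixed eigenvalue is $\lambda=\bar q'+q+k$, where $k$ is fixed in terms of $t=\bar z'z$ by
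\begin{equation}
t\int_0^\infty\dd g\;\ee^{-kg}(1-\ee^{-\Lambda g})^2=1,\qquad\text{that is,}\qquad t=k\Big(1+\frac k\Lambda\Big)\Big(1+\frac k{2\Lambda}\Big).
\end{equation}
Hence $k=t-3t^2/2\Lambda+O(\Lambda^{-2})$.
Equation~\eqref{eq:metricdef} gives $\cN=(\partial_tk+t\,\partial_t^2k)|W|^2$.
Since $s=|z|$ and $\rho=1-\tr[\tilde l_{\rm f}\tilde r_{\rm f}]=1+O(\Lambda^{-2})$, we find
\begin{equation}
\cN/\cN_0=1-6s^2/\Lambda+O(\Lambda^{-2}).
\end{equation}
This agrees with Eq.~\eqref{eq:metric}, whose two terms contribute $1-2s^2/\Lambda$ and $-4s^2/\Lambda$.
It also shows that the order $s^2/\Lambda$ in Theorem~\ref{thm:metric} cannot be improved, although the constant $64$ is conservative here.

\section{Summary and Outlook}\label{sec:summary}

We have given an unconstrained and strictly variational cMPS ansatz for arbitrary mixtures of bosons and fermions.
It contains the injective regular cMPS, exactly or up to an exponentially small error.
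Its metric has an explicit preconditioner with a bounded condition number, and can be inverted at cubic cost up to logarithms.

These guarantees concern the preconditioning step.
They bound neither the number of optimization steps nor the number of Krylov steps needed for the environments and the energy gradient.
By Eq.~\eqref{eq:penalty}, the energy is stiffer in directions that violate regularity, to a degree set by $\Lambda$.
In addition, each application of the transfer map is more expensive than in Ref.~\cite{tang} by a factor $O(d^2)$, and $d$ grows exponentially with the number of species.
The bond dimension beyond which the present scheme is faster in practice, and the best value of $\Lambda$, have to be determined numerically.

Because the lift is holomorphic, the inverse metric computed here is also the one that enters the time-dependent variational principle, which suggests an application to the dynamics of mixtures.
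It would also be interesting to use the lift for inhomogeneous systems and for relativistic theories with several fields, where the same constraint arises~\cite{tiwana}.

\appendix

\section{Block estimates}\label{app:blocks}

Besides the operator norm and the Frobenius norm $\|\cdot\|_F$, we use
\begin{equation}
\|X\|_R=\|\rho^{-1/2}X\rho^{1/2}\|,\qquad \|X\|_E=\|\rho^{-1/2}X\rho^{-1/2}\|,\qquad \|X\|_\rho=\|X\rho^{1/2}\|_F .
\end{equation}
Inserting factors $\rho^{1/2}\rho^{-1/2}$ shows that
\begin{equation}
\begin{gathered}
\|XYZ\|_\rho\le\|X\|\,\|Y\|_\rho\|Z\|_R,\qquad \|XYZ^\dagger\|_E\le\|X\|_R\|Y\|_E\|Z\|_R,\\
|\tr[XYZ^\dagger]|\le\|X\|_\rho\|Y\|_E\|Z\|_\rho .
\end{gathered}\label{eq:holder}
\end{equation}
For block matrices we put $\|Y\|_1=\sum_{a,b}\|Y_{ab}\|$ and $\|Y\|_{1,\rho}=\sum_{a,b}\|Y_{ab}\|_\rho$.
The \emph{row sum} of row $a$ is the sum over $b$ of the norms of $Y_{ab}$.

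\emph{Lifted matrices.}
Suppose that $\|R_j\|\le s$ for all $j$ and that $w\ge2s$.
Row $0$ of $\tR_j$ contains only $R_j$ and, if $p_j\geq1$, the block $w\id$ in column $e_j$.
In a row with $|a|=n\ge1$, the three terms of Eq.~\eqref{eq:blocks} have norms at most $w$, $2s(s/w)^n\le s$ and $w(s/w)^n\le s$.
The two terms of Eq.~\eqref{eq:blocks1} have norms at most $s$.
So all row sums are at most $2w$, all blocks in column $0$ have norm at most $s$, and
\begin{equation}
\|\cJ(Y)\|_1\le4Nw^2\|Y\|_1 .\label{eq:J}
\end{equation}

In the rest of this appendix we assume the standard form with $\delta\le1$.
We choose $w=2s$ and put $\zeta=Ns^2/\Lambda\le1/64$.
The preceding bounds then hold for both $\|\cdot\|$ and $\|\cdot\|_R$, with row sums at most $4s$, and at most $3s$ for row $0$.
By Eq.~\eqref{eq:holder}, $\cJ$ has norm at most $16Ns^2$ with respect to $\|\cdot\|_1$ and $\|\cdot\|_{1,\rho}$.
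The same bound holds for its adjoint $\cJ^*$ with respect to $\max_{a,b}\|Y_{ab}\|_E$.

\emph{Tangent vectors.}
Let $\omega^2=\cN_0(W)$, so that $\|W_j\|_\rho\le\omega$.
By Eq.~\eqref{eq:holder}, the derivative of a product of $n$ matrices $R_k$ has $\rho$-norm at most $ns^{n-1}\omega$.
Row $0$ of $\tW_j$ contains only $W_j$, in column $0$.
In a row with $|a|=n\ge1$, the block in column $0$ has $\rho$-norm at most $2(n+1)2^{-n}\omega\le2\omega$.
The only other block has $\rho$-norm at most $n2^{1-n}\omega\le\omega$ in the case of Eq.~\eqref{eq:blocks}, and equals $W_1$ in the case of Eq.~\eqref{eq:blocks1}.
All row sums of $\tW_j$ are thus at most $3\omega$.

\emph{Environments.}
The $00$ blocks of the fixed-point equations read
\begin{equation}
Q+Q^\dagger=-\cJ(\tilde l)_{00}\le0,\qquad Q\rho+\rho Q^\dagger=-\cJ^*(\tilde r)_{00}\le0.\label{eq:00}
\end{equation}
Hence $\|\ee^{xQ}\|\le1$ and $\|\ee^{xQ}\|_R\le1$ for $x\ge0$.
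On block $(a,b)$, the map $\cG$ therefore has norm at most $1/(n_{ab}\Lambda)$ for $\|\cdot\|$ and $\|\cdot\|_\rho$, and so does $\cG^*$ for $\|\cdot\|_E$.
No bound on $\|Q\|$ is needed.

The other blocks of the fixed-point equations are $\tilde l_{\rm f}=\cG(\cJ(\tilde l))$ and $\tilde r_{\rm f}=\cG^*(\cJ^*(\tilde r))$.
Put $u_L=\|\tilde l_{\rm f}\|_1$ and $u_R=\max_{(a,b)\ne(0,0)}\|\tilde r_{ab}\|_E$.
Each species contributes to $\cJ(P)_{\rm f}$ at most the blocks $wR_j^\dagger$, $wR_j$ and $w^2\id$, the last with $n_{ab}=2$.
Since $\tilde l=P+\tilde l_{\rm f}$, this gives $u_L\le6\zeta+16\zeta u_L$.
The bound on column $0$ gives $u_R\le\zeta+16\zeta u_R$.
We conclude that
\begin{equation}
u_L\le8\zeta\le\tfrac18,\qquad u_R\le\tfrac43\zeta\le\tfrac1{48}.\label{eq:u}
\end{equation}

\section{Bound on the tangent-space metric}\label{app:metric}

Here we prove Theorem~\ref{thm:metric}, keeping the notation of Appendix~\ref{app:blocks}.

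\emph{Gauge fixing.}
Equip the pairs $(V,y)$ with the norm $\|V\|_\rho+\Lambda\|y\|_{1,\rho}$.
The output of Eq.~\eqref{eq:iter} has norm at most $\|Z\|_{1,\rho}$, and
\begin{equation}
\|Z\|_{1,\rho}\le N(3s\omega+12s\omega\,u_L)+16\zeta\,\Lambda\|y\|_{1,\rho}+u_L\|V\|_\rho .
\end{equation}
The linear part of the iteration thus has norm at most $\max\{16\zeta,u_L\}\le1/4$, and the constant part has norm at most $\frac92Ns\omega$.
There is a unique fixed point, it is linear in $W$, and
\begin{equation}
\|V\|_\rho+\Lambda\|y\|_{1,\rho}\le6Ns\omega .\label{eq:Vy}
\end{equation}

\emph{Formula for the metric.}
The derivatives of the mixed transfer map with respect to $\alpha$ and $\bar\alpha'$ are
\begin{equation}
\mathcal{K}(Y)=Y(V\otimes\id)+\sum_j\tR_j^\dagger Y\tW_j,\qquad \bar{\mathcal{K}}(Y)=\mathcal{K}(Y^\dagger)^\dagger,
\end{equation}
and the mixed second derivative is $Y\mapsto\sum_j\tW_j^\dagger Y\tW_j$.
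Equation~\eqref{eq:gauge} states that $\mathcal{K}(\tilde l)=-\tilde\cT(y)$.
Pairing with $\tilde r$ shows that both first derivatives of the eigenvalue vanish.
The first derivatives of the eigenvector are then $y$ and $y^\dagger$, up to multiples of $\tilde l$.
Differentiating the eigenvalue equation twice and pairing with $\tilde r$, we obtain
\begin{equation}
\cN=\tr\Big[\Big(\sum_j\tW_j^\dagger\,\tilde l\,\tW_j+\bar{\mathcal{K}}(y)+\mathcal{K}(y^\dagger)\Big)\tilde r\Big],
\end{equation}
in which the multiples of $\tilde l$ have dropped out.
This is Eq.~\eqref{eq:metric}.

\emph{Comparison with $\cN_0$.}
Insert $\tilde l=P+\tilde l_{\rm f}$ in the first term.
Because row $0$ of $\tW_j$ contains only $W_j$, the contribution of $P$ is exactly $\omega^2$.
In the remaining terms we split $\tilde r$ into its $00$ block, which selects column $0$ of the adjacent matrices, and $\tilde r_{\rm f}$.
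Equations~\eqref{eq:holder}, \eqref{eq:u} and~\eqref{eq:Vy} give
\begin{align}
\Big|\sum_j\tr[\tW_j^\dagger\,\tilde l_{\rm f}\,\tW_j\tilde r]\Big|&\le Nu_L(4+9u_R)\,\omega^2\le\tfrac{67}{2}N\zeta\omega^2,\\
\big|\tr[(V^\dagger\otimes\id)\,y\,\tilde r]\big|&\le u_R\|V\|_\rho\|y\|_{1,\rho}\le\tfrac3{16}N\zeta\omega^2,\label{eq:T2}\\
\Big|\sum_j\tr[\tW_j^\dagger\,y\,\tR_j\tilde r]\Big|&\le N(2+12u_R)\,s\omega\,\|y\|_{1,\rho}\le\tfrac{27}{2}N\zeta\omega^2 .\label{eq:T3}
\end{align}
In Eq.~\eqref{eq:T2} we used $y_{00}=0$ and $\|V\|_\rho\,\Lambda\|y\|_{1,\rho}\le(3Ns\omega)^2$.
Altogether,
\begin{equation}
|\cN-\omega^2|\le\big(\tfrac{67}2+\tfrac38+27\big)N\zeta\omega^2\le64N\zeta\omega^2=\delta\omega^2,
\end{equation}
which is Eq.~\eqref{eq:equiv}.
After $k$ iterations started from zero, the error in $(V,y)$ is at most $4^{-k}\,6Ns\omega$.
The estimates~\eqref{eq:T2} and~\eqref{eq:T3} then bound the error in Eq.~\eqref{eq:metric} by $O(4^{-k})\omega^2$, as used in Eq.~\eqref{eq:cost}.

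\emph{Completeness.}
The infinitesimal gauge transformations are $([Q,X]+c\id,[R_j,X])$, and the metric vanishes on them.
If such a variation is zero, taking the trace gives $c=0$.
Then $X\otimes\id$ commutes with the lift, so $\tilde l(X\otimes\id)$ is a fixed point of $\tilde\cT$, and nondegeneracy forces $X\propto\id$.
The gauge directions thus span a space of dimension $\chi^2$.
By Eq.~\eqref{eq:equiv}, it meets the $N\chi^2$-dimensional space of solutions of Eq.~\eqref{eq:gauge} only in zero.
The two spaces together span all $(N+1)\chi^2$ directions. \hfill$\square$

\section{A sufficient value of the decay rate}\label{app:apriori}

Here we prove Theorem~\ref{thm:apriori}.
We start in the left-canonical form of $(Q,R)$, with $w=2s_0$ and $\nu=Ns_0^2$.
Then $\Lambda>96\nu$ and $-\nu\le Q+Q^\dagger\le0$.
In particular, $\ee^{xQ}$ is a contraction and the eigenvalues of $Q$ have real parts in $[-\nu/2,0]$.

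\emph{Leading eigenvalue.}
The Dyson series gives $\ee^{x\tilde\cT^*}(Y)\ge\ee^{x\tQ}Y\ee^{x\tQ^\dagger}$ for $Y\ge0$.
Taking for $Y$ the projector on an eigenvector of $Q$ in block $0$ shows that $\tilde\lambda\ge-\nu$.
Let $\tilde l\ge0$ be any nonzero eigenvector for $\tilde\lambda$.
Solving for its blocks as in Eq.~\eqref{eq:G} and using Eq.~\eqref{eq:J}, we get $(\Lambda-\nu)\|\tilde l_{\rm f}\|_1\le16\nu\|\tilde l\|_1$, so
\begin{equation}
\|\tilde l_{\rm f}\|_1\le\frac{16\nu}{\Lambda-17\nu}\|\tilde l_{00}\|\le\frac{16}{79}\|\tilde l_{00}\| .\label{eq:lf}
\end{equation}
The same holds for $\tilde r$, with the largest block norm in place of $\|\cdot\|_1$.
In particular, $\tilde l_{00}$ and $\tilde r_{00}$ are nonzero.
The $00$ block of the eigenvalue equation is
\begin{equation}
\tilde\lambda\,\tilde l_{00}=\cT(\tilde l_{00})+\cJ(\tilde l_{\rm f})_{00},\qquad \|\cJ(\tilde l_{\rm f})_{00}\|\le\nu\|\tilde l_{\rm f}\|_1 .\label{eq:l00}
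\end{equation}
By the left-canonical condition, $\cT(\tilde l_{00})$ has a nonpositive expectation value in the top eigenvector of $\tilde l_{00}$.
Therefore $\tilde\lambda\le16\nu/79$.

\emph{Nondegeneracy.}
Let $v\in\ker\tilde l$.
From $v^\dagger\tilde\cT(\tilde l)v=0$ we get $\tR_jv\in\ker\tilde l$, and then $\tilde\cT(\tilde l)v=0$ gives $\tQ v\in\ker\tilde l$.
The spectra of $Q$ and $Q-\Lambda$ are disjoint, so $P$ is a polynomial in $\tQ$ and also preserves $\ker\tilde l$.
Thus $P\ker\tilde l=\ker\tilde l_{00}$ is invariant under $Q$ and under $(\tR_j)_{00}=R_j$.
It is not all of $\mathbb{C}^\chi$, so by injectivity it is zero.
The same argument for the adjoint matrices gives $\tilde r_{00}>0$.

Since $P$ vanishes on $\ker\tilde l$, so does $\Gamma$.
Hence $\ker\tilde l$ is invariant under $S_j=(\id+\Gamma)\tR_j(\id-\Gamma)$.
A suitable product of the $S_j$ moves any given block of $v$ to block $0$, where it must vanish.
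This proves $\tilde l>0$ for every nonzero positive semidefinite eigenvector.
If $Y$ were a Hermitian eigenvector independent of $\tilde l$, then $\tilde l-tY$ would be a singular positive semidefinite one for some real $t$.
The eigenspace is closed under taking adjoints, so it is one-dimensional.
In the gauge $\tilde l=\id$, $\tilde\lambda=0$, the map $\tilde\cT^*$ is thus a Lindblad generator with a unique stationary state.
In finite dimension, a unique stationary state of a Lindblad equation attracts all initial states~\cite{schirmer}.
The lift is therefore nondegenerate.

\emph{Bound on $s$.}
The standard form now exists for all $\Lambda>96N^3\chi s_0^2$, and $s$ is continuous in $\Lambda$.
Let $\Lambda\to\infty$ with the normalization $\|\tilde l_{00}\|=1$.
By Eqs.~\eqref{eq:lf} and~\eqref{eq:l00}, every limit point of $\tilde l_{00}$ is a positive semidefinite eigenvector of $\cT$.
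Pairing with $r>0$ shows that its eigenvalue is zero, so it equals $\id$.
Likewise $\tilde r_{00}$ tends to a multiple of $r$.
Hence $s$ stays bounded and $\delta\to0$.

Next consider any admissible $\Lambda$ at which $\delta\le1$.
Before passing to the standard form, $-2\,\mathrm{Re}\,\tr\,Q=\sum_j\|R_j\|_F^2\le\chi\nu$.
In the standard form, which we use from now on with $w=2s$, we therefore have
\begin{equation}
-2\,\mathrm{Re}\,\tr\,Q\le\chi(\nu+\tilde\lambda)\le\tfrac{95}{79}\chi\nu .\label{eq:trQ}
\end{equation}
Let $\varphi\ge s$ be the largest Frobenius norm among the $R_j$ and the $\rho^{-1/2}R_j\rho^{1/2}$.
Estimating one factor of each product in Frobenius norm shows that the blocks in column $0$ of $\tR_j$ have Frobenius norm at most $\varphi$, also after conjugation with $\rho^{-1/2}$.
In Eq.~\eqref{eq:00}, each species contributes a positive semidefinite term to $\cJ$ and $\cJ^*$, so we may keep only a species $j$ that attains $\varphi$.

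If $\varphi=\|R_j\|_F$, the trace of the first equation gives $-2\,\mathrm{Re}\,\tr\,Q\ge(1-u_L)\varphi^2\ge\frac78\varphi^2$.
Otherwise, let $f$ be the largest Frobenius norm of $\rho^{-1/2}\tilde r_{ab}\rho^{-1/2}$ over $(a,b)\ne(0,0)$.
The argument for $u_R$ gives $\Lambda f\le Ns\varphi+16Ns^2f$, so $f\le\frac43Ns\varphi/\Lambda$.
Multiply the second equation in~\eqref{eq:00} by $\rho^{-1/2}$ on both sides and take the trace.
The form of row $0$ of $\tR_j$ and $\tilde r_{e_je_j}\ge0$ yield
\begin{equation}
-2\,\mathrm{Re}\,\tr\,Q\ge\varphi^2-2w\varphi f\ge\big(1-\tfrac{16}3\zeta\big)\varphi^2\ge\tfrac78\varphi^2 .
\end{equation}
In both cases Eq.~\eqref{eq:trQ} gives $s^2\le\varphi^2\le\frac32\chi\nu$.
So $\delta\le1$ implies $\delta\le96N^3\chi s_0^2/\Lambda<1$.
The continuous function $\delta(\Lambda)$ tends to zero and never takes the value $1$ for $\Lambda>96N^3\chi s_0^2$.
It is thus below $1$ on this whole interval, where the bound follows. \hfill$\square$

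\section{Lift of a regular cMPS}\label{app:regular}

Here we prove Theorem~\ref{thm:regular}.
We work in the left-canonical form of $(Q,R)$, choose $w=\sqrt{\Lambda/16N}=s_0/\theta$, and use the norm $\|\cdot\|_1$ and the norm it induces on maps.
Equation~\eqref{eq:J} gives $\|\cJ\|\le\Lambda/4$.

For regular matrices, $R^aR_j=\sigma_j(a)R^{a+e_j}$ whenever $a+e_j$ is in range, and $R^aR_j=0$ for a fermion with $a_j=1$.
Also $[R_1,R^a]=0$ if species $1$ is bosonic.
Hence $F_{j,a}$ vanishes unless $j$ is a boson with $a_j=p$, in which case $\|F_{j,a}\|\le w\theta^{p+1}$.
Let $\cT^\circ$ and $\cH^\circ$ be the maps of the lift with all $F_{j,a}$ set to zero.
Since all row sums are at most $2w$,
\begin{equation}
\|\tilde\cT-\cT^\circ\|\le4Nw^2\theta^{p+1}=\frac{\kappa}{4\tau}.\label{eq:Delta}
\end{equation}

\emph{Spectrum of $\cT^\circ$.}
In the decomposition $Y=(Y_{00},Y_{\rm f})$,
\begin{equation}
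\cT^\circ=\begin{pmatrix}\cT&0\\\mathcal{C}&\cT_{\rm f}\end{pmatrix},\qquad\|\mathcal{C}\|\le\Lambda/4 .
\end{equation}
Let $\mathrm{Re}\,z\ge-1/(2\tau)$, which implies $\mathrm{Re}\,z\ge-\Lambda/4$.
The part $Y\mapsto\tQ^\dagger Y+Y\tQ$ of $\cT_{\rm f}$ has a resolvent of norm at most $4/(3\Lambda)$, and the rest has norm at most $\Lambda/4$.
Thus $\|(z-\cT_{\rm f})^{-1}\|\le2/\Lambda\le\tau$.

The map $\mathcal{S}(z)=(z-\cT)^{-1}-\Pi/z$ is the Laplace transform of $\ee^{x\cT}-\Pi$, so $\|\mathcal{S}(z)\|\le\tau$ for $\mathrm{Re}\,z\ge0$.
The resolvent identity $\mathcal{S}(z-t)=\mathcal{S}(z)[1-t\mathcal{S}(z)]^{-1}$ extends this to $\|\mathcal{S}(z)\|\le2\tau$ for $\mathrm{Re}\,z\ge-1/(2\tau)$.
If also $|z|\ge1/(4\tau)$, then $\|(z-\cT)^{-1}\|\le6\tau$, and inverting the triangular matrix gives
\begin{equation}
\|(z-\cT^\circ)^{-1}\|\le6\tau\Big(1+\frac2\Lambda\cdot\frac\Lambda4\Big)=9\tau .\label{eq:res}
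\end{equation}
The only eigenvalue of $\cT^\circ$ in the half-plane is a simple zero.
Its spectral projector is $\Pi^\circ(Y)=\tr[Y_{00}r]\,l^\circ$, with $l^\circ_{00}=\id$ and $\|l^\circ\|_1\le3/2$.

If at most one species is bosonic, all $F_{j,a}$ vanish and $\tilde\cT=\cT^\circ$.
Then $\tilde l_{00}=\id$ and $\tilde r=r\otimes|0\rangle\langle0|$.
Block $0$ is invariant under the lifted matrices, which act on it as $(Q,R)$.
All correlation functions of the two states therefore coincide, which proves (i).

\emph{Truncation error.}
Let $\kappa\le1/5$.
The product of the bounds~\eqref{eq:Delta} and~\eqref{eq:res} is less than $1/2$.
Along the straight line from $\cT^\circ$ to $\tilde\cT$, the resolvent thus has norm at most $18\tau$ wherever Eq.~\eqref{eq:res} applies.
The rank of a Riesz projector is constant under such a deformation~\cite{kato}.
So $\tilde\cT$ has one simple eigenvalue in $|z|<1/(4\tau)$, all others have real part below $-1/(2\tau)$, and the lift is nondegenerate.
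Integrating the difference of the resolvents over $|z|=1/(4\tau)$ shows that the projector $\tilde\Pi(Y)=\tr[Y\tilde r]\,\tilde l$ satisfies
\begin{equation}
\|\tilde\Pi-\Pi^\circ\|\le\frac1{4\tau}\cdot18\tau\cdot\frac\kappa{4\tau}\cdot9\tau=\frac{81}8\kappa=:\gamma .\label{eq:proj}
\end{equation}

Denote the trace of a linear map by $\mathrm{Sp}$.
Then $\cE(\tQ,\tR)=\mathrm{Sp}(\tilde\cH\tilde\Pi)$, while the triangular structure gives $\cE(Q,R)=\mathrm{Sp}(\cH^\circ\Pi^\circ)$.
The row sums of $[\tQ,\tR_j]$, $\tR_j$ and $\tR_j\tR_k$ are at most $(2\|Q\|+\Lambda)2w$, $2w$ and $4w^2$.
As $4w^2\le\Lambda$, this gives $\|\tilde\cH\|\le h$.
Each term of $\tilde\cH$ has at most four factors $\tR_j$ or $\tR_j^\dagger$, and the part removed from $\tR_j$ has row sums at most $w\theta^{p+1}$.
Hence $\|\tilde\cH-\cH^\circ\|\le2h\theta^{p+1}\le h\kappa$.
The trace of a map is bounded by its rank times its norm, so
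\begin{equation}
|\cE(\tQ,\tR)-\cE(Q,R)|\le2\|\tilde\cH\|\,\|\tilde\Pi-\Pi^\circ\|+\|\tilde\cH-\cH^\circ\|\,\|\Pi^\circ\|\le\Big(\frac{81}4+\frac32\Big)h\kappa\le22h\kappa .
\end{equation}

Finally, rescale $\tilde l$ and $\tilde r$ reciprocally so that $\tr\,\tilde r_{00}=1$.
Restricted to the $00$ block, Eq.~\eqref{eq:proj} reads $\|\tr[Y\tilde r_{00}]\,\tilde l_{00}-\tr[Yr]\,\id\|\le\gamma\|Y\|$.
The choice $Y=\id$ gives $\|\tilde l_{00}-\id\|\le\gamma$, and general $Y$ then gives $\|\tilde r_{00}-r\|\le2\gamma$.
For $\kappa\le r_{\min}/41$ we have $\gamma\le r_{\min}/4$, so $\frac12\id\le\tilde l_{00}\le\frac32\id$ and $\frac12r\le\tilde r_{00}\le\frac32r$.
In the present gauge, $s$ is the largest of the norms $\|\tilde l_{00}^{1/2}R_j\tilde l_{00}^{-1/2}\|$ and $\|\tilde r_{00}^{-1/2}R_j\tilde r_{00}^{1/2}\|$.
Therefore $s^2\le3s_*^2$, which completes the proof of (ii). \hfill$\square$

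\begin{thebibliography}{99}
\bibitem{cazalilla} M. A. Cazalilla, R. Citro, T. Giamarchi, E. Orignac, and M. Rigol, Rev. Mod. Phys. \textbf{83}, 1405 (2011).
\bibitem{baroni} C. Baroni, G. Lamporesi, and M. Zaccanti, Nat. Rev. Phys. \textbf{6}, 736 (2024).
\bibitem{verstraete} F. Verstraete and J. I. Cirac, Phys. Rev. Lett. \textbf{104}, 190405 (2010).
\bibitem{ganahl} M. Ganahl, J. Rinc\'on, and G. Vidal, Phys. Rev. Lett. \textbf{118}, 220402 (2017).
\bibitem{hauru} M. Hauru, M. Van Damme, and J. Haegeman, SciPost Phys. \textbf{10}, 040 (2021).
\bibitem{calculus} J. Haegeman, J. I. Cirac, T. J. Osborne, and F. Verstraete, Phys. Rev. B \textbf{88}, 085118 (2013).
\bibitem{quijandria} F. Quijandr\'ia, J. J. Garc\'ia-Ripoll, and D. Zueco, Phys. Rev. B \textbf{90}, 235142 (2014).
\bibitem{chung} S. S. Chung, K. Sun, and C. J. Bolech, Phys. Rev. B \textbf{91}, 121108 (2015).
\bibitem{peacock} J. C. Peacock, A. Ljepoja, and C. J. Bolech, Quantum coherent states of interacting Bose-Fermi mixtures in one dimension, arXiv:2110.13899.
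\bibitem{tang} W. Tang, B. Tuybens, and J. Haegeman, Numerical study of boson mixtures with multi-component continuous matrix product states, arXiv:2512.24998.
\bibitem{tiwana} K. Tiwana and A. Tilloy, Multi-field relativistic continuous matrix product states, arXiv:2511.20762.
\bibitem{tilloy} A. Tilloy, Some progress on the use of the variational method in quantum field theory, arXiv:2604.10284.
\bibitem{shankar} A. Shankar, K. Van Acoleyen, and J. Haegeman, Finite-element matrix product states for continuum models in one dimension, arXiv:2606.14873.
\bibitem{yang} Q. Yang and P. Corboz, Transfer-matrix calculus for the one-dimensional many-body Schr\"odinger equation in the continuum, arXiv:2612.22328.
\bibitem{strassen} V. Strassen, Linear Algebra Appl. \textbf{52/53}, 645 (1983).
\bibitem{degani} I. Degani, J. Schiff, and D. Tannor, Commuting extensions and cubature formulae, arXiv:math/0408076.
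\bibitem{koiran} P. Koiran, On the uniqueness and computation of commuting extensions, arXiv:2401.01302.
\bibitem{feshbach} H. Feshbach, Ann. Phys. (N.Y.) \textbf{5}, 357 (1958).
\bibitem{evans} D. E. Evans and R. H{\o}egh-Krohn, J. London Math. Soc. (2) \textbf{17}, 345 (1978).
\bibitem{guralnick} R. M. Guralnick, Linear Multilinear Algebra \textbf{31}, 71 (1992).
\bibitem{schirmer} S. G. Schirmer and X. Wang, Phys. Rev. A \textbf{81}, 062306 (2010).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~II.
\end{thebibliography}

\end{document}
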